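\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\rr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Contracting surfaces without pinching]{Moving surfaces by curvature functions of higher degree, without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex surfaces contracting by a strictly monotone function of the principal curvatures, homogeneous of any degree $\alpha>1$ and non-degenerate on cylinders. With no assumption of concavity or of initial pinching, the surfaces contract smoothly to points, and their pinching ratio is eventually bounded by a constant depending only on the speed. The limiting shape is spherical if $\alpha$ is close to $1$, and for every $\alpha$ in the case of surfaces of revolution. It is also spherical for all sufficiently large powers of the mean curvature or of the norm of the second fundamental form. We also treat convex speeds in higher dimensions.
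\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Starting with Huisken's work on the mean curvature flow \cite{Hu}, convex hypersurfaces have been shown to contract to round points under many flows with speed homogeneous of degree one in the principal curvatures (see \cite{A1}). For surfaces in $\RR^3$, Andrews \cite{A5} proved this for every strictly monotone speed of degree one, concave or not. For degree $\alpha>1$ he reached the same conclusion when the pinching ratio (the largest value of the ratio of the principal curvatures) is at most $1+2/(\alpha-1)$, and showed that larger pinching ratios can deteriorate.

Without pinching, convergence for $\alpha>1$ is known for particular speeds. These include powers of the Gauss curvature \cite{A3,AC,AGN,BCD}, the speed $|A|^2$ \cite{Schn}, the powers $H^\alpha$ with $\alpha\le5$ (Schulze and Schn\"urer \cite{Sz}), and recently the speeds $\sigma_k$ in all dimensions \cite{LWZZ}. Li, Wang and Wu \cite{LWW} treated a bounded range of powers of $\sigma_k$ for axially symmetric hypersurfaces. Franzen \cite{Fr} studied the monotone curvature quantities on which most of the results for surfaces rest. They exist for $H^\alpha$ up to $\alpha=5.17$ and for $|A|^\alpha$ up to $8.15$, but not beyond $5.98$ and $9.89$ respectively.

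In this paper $f$ is a smooth symmetric function on the positive quadrant, homogeneous of degree one, with positive partial derivatives and $f(1,1)=1$. We study the flow
\begin{equation}\label{eq:flow}
\frac{\partial x}{\partial t}=-F\nu,\qquad F=f(\kappa_1,\kappa_2)^\alpha .
\end{equation}
When $\alpha>1$ some condition at the boundary of the quadrant is needed, since otherwise the curvature can blow up while the inradius is still positive \cite{AMZ}. We assume that for some $\eta\in(0,1)$
\begin{equation}\label{eq:N}
m:=\lim_{\eps\to0}f(\eps,1)>0,\qquad
\frac{\partial^2f}{\partial\kappa_1^2}(\eps,1)=O(\eps^{\eta-2})\quad\text{as }\eps\to0 .
\end{equation}
This places no restriction on $f$ away from the boundary. It holds whenever $f$ is positive and $C^2$ up to the point $(0,1)$, and for all power means $(\frac12\kappa_1^q+\frac12\kappa_2^q)^{1/q}$ with $q>0$.

\begin{theorem}\label{thm:main}
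Suppose that $f$ satisfies \eqref{eq:N} and that $\alpha>1$. Every smooth, strictly convex closed surface $M_0\subset\RR^3$ gives rise to a unique smooth, strictly convex solution $\{M_t\}_{0\le t<T}$ of \eqref{eq:flow}, which contracts to a point $\bar x$ as $t\to T$. Set $R(t)=((1+\alpha)(T-t))^{1/(1+\alpha)}$. Then for $t$ close to $T$
\begin{equation}\label{eq:bounds}
C^{-1}\le R\kappa_i\le C,
\end{equation}
where $C$ depends only on $f$ and an upper bound for $\alpha$, and the rescaled surfaces $(M_t-\bar x)/R(t)$ are precompact in $C^\infty$. They converge in $C^\infty$ to the unit sphere in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha\le\alpha_0$, where $\alpha_0>1$ depends only on $f$;
\item[(ii)] $M_0$ is a surface of revolution, and $\alpha$ is arbitrary;
\item[(iii)] $\alpha\ge\alpha_1$, where $\alpha_1<\infty$ depends only on $f$, provided $f$ is convex and
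\begin{equation}\label{eq:S}
\sup\left\{\frac1y-\frac1x:\ 0<x<1,\ f(1-x,1+y)=1\right\}<\frac{2m}{1-m}.
\end{equation}
\end{enumerate}
\end{theorem}

Case (i) carries the main theorem of \cite{A5} past degree one, for every speed satisfying \eqref{eq:N} and on an interval which does not depend on the initial surface. Case (iii) covers all power means with $q\ge1$. In particular it applies to all large powers of $H$ and of $|A|$, for which the quantities of \cite{Fr} do not exist.

One would like the limit to be spherical for all $\alpha$ and all $M_0$. This is not proved here, even for $H^\alpha$: the constant $\alpha_1$ is not computed, and for intermediate powers and surfaces without symmetry we obtain only \eqref{eq:bounds} and compactness.

The proof starts from the quantity $F|\kappa_1^{-1}-\kappa_2^{-1}|$ used in \cite{Sz,AC}. Its maximum need not be monotone, but it can increase only at points where the ratio of the principal curvatures is below a fixed bound. This is enough to control the ratio of diameter to inradius, and Aleksandrov reflection then leads to a lower bound on the speed. To identify the limit we use a barrier in case (ii) and an isoperimetric functional in case (iii).

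The last section shows that for convex speeds in dimension $n$, no pinching is needed when $1<\alpha\le1+2/n$. This answers Question 1 of \cite{LWW} for the mean curvature.

\section{Notation and preliminary results}\label{sec:prelim}

We describe a strictly convex surface by its support function $s$ on $S^2$. The point with outward normal $z$ is $X=sz+\nabla s$, where $\nabla$ is the connection of the round metric $g$. The eigenvalues of $\rr=\nabla^2s+sg$ are the principal radii $r_i=1/\kappa_i$, ordered so that $r_1\ge r_2$, and $\nabla\rr$ is totally symmetric. We write $dz$ for the measure on $S^2$ and $d\mu=r_1r_2\,dz$ for the area element of the surface. The diameter is $L$ and the inradius is $r_-$. By Steinhagen's inequality the least width is at most $4r_-$. We refer to \cite{Schneider} for convex geometry.

The flow is equivalent to the scalar parabolic equation $\partial_ts=-F$, so there is a unique smooth, strictly convex solution on a maximal interval $[0,T)$. Comparison with a sphere shows that $T$ is finite. Regard $F$ as a function of $\rr$, and define
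\[
a^{ij}=-\frac{\partial F}{\partial\rr_{ij}},\qquad
\LL v=\partial_tv-a^{ij}(\nabla_i\nabla_jv+vg_{ij}).
\]
The matrix $a$ has eigenvalues $a_i=\alpha f^{\alpha-1}\kappa_i^2\,\partial f/\partial\kappa_i>0$. Linear functions of $z$ lie in the kernel of $\LL$, and
\begin{equation}\label{eq:evol}
\LL F=0,\qquad \LL s=-(1+\alpha)F,\qquad \LL1=-\tr a .
\end{equation}
In particular the minimum of $F$ is non-decreasing.

Put $\phi(\eps)=f(\eps,1)$. By \eqref{eq:N} we have $\eps|\phi'|+\eps^2|\phi''|\le C\eps^\eta$ on $(0,1]$. Hence $\partial f/\partial\kappa_2=\phi-\eps\phi'$ has a positive lower bound where $\kappa_1\le\kappa_2$, and
\begin{equation}\label{eq:struct}
m\kappa_2\le f\le\kappa_2,\qquad \tr a\ge c\,f^{\alpha+1}.
\end{equation}

Two results of Andrews will be used. The first is the interior H\"older estimate for second derivatives of solutions of uniformly parabolic fully nonlinear equations in two space variables, which requires no concavity \cite[Theorem 5]{A4}. Together with Schauder estimates, it bounds all derivatives of $s$ away from the initial time, given a bound on $|s|$ and positive upper and lower bounds on the radii. The second is the theorem of \cite[Section 5]{A5}: if the pinching ratio of some $M_t$ is at most $1+2/(\alpha-1)$, then the rescaled surfaces converge smoothly to the unit sphere. We call this the \emph{pinching theorem}.

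\section{Estimate on the radii of curvature}\label{sec:radii}

We begin with a version of the computation in \cite{A5} for an arbitrary curve in the plane of the radii. Let $\rho$ be a smooth function, and suppose that $G=\rho(r_1)-r_2$ has a local spatial maximum equal to zero at a point where $d=r_1-r_2>0$. The radii are smooth near this point. Write $b=\rho'(r_1)$, and let $\hat F(r_1)=F(r_1,\rho(r_1))$, so that $\hat F'=-a_1-ba_2$.

In a principal frame $\partial_tr_i=-\nabla_i\nabla_iF-F$. The commutation identity $\nabla_2\nabla_2\rr_{11}-\nabla_1\nabla_1\rr_{22}=d$, the formula for the second derivative of a simple eigenvalue, and the symmetry of $\nabla\rr$ give
\[
\nabla_2\nabla_2r_1-\nabla_1\nabla_1r_2=d+\frac2d\left((\nabla_1r_2)^2+(\nabla_2r_1)^2\right).
\]
At the maximum point $\nabla r_2=b\nabla r_1$, and
\[
\nabla^2r_2=b\nabla^2r_1+\rho''\,\nabla r_1\otimes\nabla r_1-\nabla^2G,\qquad
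\nabla^2F=\hat F'\nabla^2r_1+\hat F''\,\nabla r_1\otimes\nabla r_1+a_2\nabla^2G .
\]
Substitute these into $\partial_tG=\nabla_2\nabla_2F-b\nabla_1\nabla_1F+(1-b)F$. The second derivatives of $G$ combine to give $a_1\nabla_1\nabla_1G+a_2\nabla_2\nabla_2G\le0$, and therefore
\begin{equation}\label{eq:G}
\partial_tG\le(1-b)F+\hat F'd
+\Big(\hat F''+\frac{2\hat F'}d\Big)(\nabla_2r_1)^2
+\Big(\hat F'\rho''+\frac{2b^2\hat F'}d-b\hat F''\Big)(\nabla_1r_1)^2 .
\end{equation}

Now let $Z=F(r_1-r_2)$, and consider a positive spatial maximum of $Z$. Since $\partial Z/\partial r_2<0$, the corresponding level curve of $Z$ is locally a graph $r_2=\rho(r_1)$, and $\partial_tZ$ is a positive multiple of $\partial_tG$. Along this curve $\hat Fd$ is constant, so
\[
\hat F'=-\frac{(1-b)F}d,\qquad \hat F''=\frac{F\rho''}d+\frac{2(1-b)^2F}{d^2},
\]
and \eqref{eq:G} becomes
\[
\partial_tG\le\frac F{d^2}\Big[\big(\rho''d-2b(1-b)\big)(\nabla_2r_1)^2-\big(\rho''d+2b(1-b)\big)(\nabla_1r_1)^2\Big].
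\]
Thus $\partial_tZ\le0$ provided $|\rho''|d\le2b(1-b)$.

We check this when $\eps=r_2/r_1$ is small. Write
\[
\log Z=\log r_1-\alpha\log r_2+\omega(\log\eps),\qquad \omega(\log\eps)=\alpha\log\phi(\eps)+\log(1-\eps).
\]
For $\eps\le\frac12$ we have $|\omega'|+|\omega''|\le C\alpha\eps^\eta$. So there is $c=c(f)>0$ such that $\eps$, $|\omega'|$ and $|\omega''|$ are all at most $\frac1{10}$ whenever $\eps\le\eps_0:=c\,\alpha^{-1/\eta}$. Let a dot denote the derivative with respect to $\log r_1$ along the level curve, and let $\beta$ be the derivative of $\log r_2$. Then
\[
\beta=\frac{1-\omega'}{\alpha-\omega'}\in(0,1],\qquad
\frac{|\dot\beta|}\beta=\Big(\frac1{1-\omega'}-\frac1{\alpha-\omega'}\Big)|\omega''|(1-\beta)\le\frac19 .
\]
Since $b=\beta\eps\le\frac1{10}$ and $r_1\rho''=\eps(\dot\beta+\beta^2-\beta)$, we obtain $|\rho''|d\le\frac{10}9b\le2b(1-b)$, as required.

Where $\eps\ge\eps_0$ we have instead $Z\le Fr_2/\eps_0\le f^{\alpha-1}/\eps_0$. As $Fr_1\le Z+f^{\alpha-1}$ everywhere, the maximum principle yields:

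\begin{proposition}\label{prop:Z}
Let $\Lambda(t)$ be the maximum of $f$ on $S^2\times[0,t]$. Then at time $t$
\[
Fr_1\le\max Z(\cdot,0)+2\eps_0^{-1}\Lambda(t)^{\alpha-1}.
\]
\end{proposition}

An estimate of this form limits the diameter.

\begin{lemma}\label{lem:diam}
A strictly convex surface with $Fr_1\le Y$ satisfies $L\le24r_-+2\pi(20/m)^\alpha\,Yr_-^\alpha$.
\end{lemma}

\begin{proof}
Let the least width $w\le4r_-$ be attained in the direction $e_3$. Choose $e_1\perp e_3$ so that the width in the direction $e_1$ is at least $L-w$. Let $U=\{z:|z_3|\le\frac12\}$. On $U$ we have $|z_1|+|z_2|\ge\sqrt3/2$, and the projections of the surface along $e_1$ and $e_2$ have area at most $Lw$. Hence $\int_Ur_1r_2\,dz\le5Lw$.

For $|\xi|\le\frac12$ let $z_\pm=(\pm\sqrt{1-\xi^2},0,\xi)$. Since $X(z_\pm)$ maximizes $x\cdot z_\pm$ on the surface, $\pm X_1(z_\pm)\ge\max(\pm x_1)-w/\sqrt3$. The image under $X$ of the circle $z_3=\xi$ therefore has length at least $2(L-3w)$. Integrating in $\xi$ gives $\int_Ur_1\,dz\ge2L-6w$.

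The part of $U$ where $r_2\ge20r_-$ contributes at most $5Lw/(20r_-)\le L$ to this integral. On the remainder $r_1\le Y/F\le Y(20r_-/m)^\alpha$ by \eqref{eq:struct}. Since $U$ has area $2\pi$, the result follows.
\end{proof}

\section{Regularity and convergence}\label{sec:reg}

In this section $c$ and $C$ depend only on $f$ and an upper bound $\bar\alpha$ for $\alpha$. Let $E=L/r_-$.

We bound the speed by the method of Tso \cite{Tso}. Fix $t$, place the origin at an incentre of $M_t$, and let $\varrho=r_-(t)/2$, so that $s\ge2\varrho$ up to time $t$. If the maximum of $F/(s-\varrho)$ on $S^2\times[0,t]$ occurs at a positive time, then $\LL(s-\varrho)\le0$ there. By \eqref{eq:evol} this means $\varrho\tr a\le(1+\alpha)F$, so $f\le C/\varrho$ at that point. In either case
\begin{equation}\label{eq:tso}
F(\cdot,t)\le CE(t)\left(r_-(t)^{-\alpha}+\max F(\cdot,0)\right).
\end{equation}
On the other hand, Proposition \ref{prop:Z} and Lemma \ref{lem:diam} give
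\begin{equation}\label{eq:E}
E\le24+Cr_-^{\alpha-1}\max Z(\cdot,0)+C(r_-\Lambda)^{\alpha-1}.
\end{equation}
Since $r_-$ is decreasing, these combine to give $E(t)\le C'+C'\sup_{[0,t]}E^{1-1/\alpha}$, where $C'$ may also depend on $M_0$. The exponent is less than one, so $E$ is bounded on $[0,T)$.

If $r_-$ had a positive lower bound, then $F$ would be bounded above and below. By \eqref{eq:struct} and Proposition \ref{prop:Z} so would the radii, and the solution would extend past $T$. Thus $r_-\to0$, hence $L\to0$, and $M_t$ contracts to a point. We take this point as the origin from now on.

Let $\bar E=\limsup_{t\to T}E$. Since $r_-\to0$, \eqref{eq:tso} gives $\limsup(r_-\Lambda)^\alpha\le C\bar E$. Then \eqref{eq:E} gives $\bar E\le24+C\bar E^{1-1/\bar\alpha}$, and so $\bar E\le C$. Comparison with spheres shows that $r_-\le R\le L$. Therefore, for $t$ close to $T$,
\begin{equation}\label{eq:upper}
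L\le CR,\qquad \Lambda\le C/R,\qquad Fr_1\le CR^{1-\alpha}.
\end{equation}

To bound the speed from below we need to know that the final point is not too close to the surface. We use the reflection method of Chow and Gulliver \cite{CG}.

\begin{lemma}\label{lem:reflect}
At each time, $\min s\ge\min r_2\ge m/\max f$.
\end{lemma}

\begin{proof}
Fix a time $t_0$ and a unit vector $e$. Let $\varrho=\min r_2(\cdot,t_0)$ and $\lambda=s(e,t_0)-\varrho$, and write $z'=z-2(z\cdot e)e$. At time $t_0$, $s-\varrho$ is the support function of a convex set containing $\hat x=X(z)-\varrho z$. Thus $\hat x\cdot e\le\lambda$, and for $z\cdot e\ge0$
\[
s(z')\ge\hat x\cdot z'+\varrho\ge s(z)-2\lambda\,z\cdot e .
\]
The functions $s(z,t)$ and $s(z',t)+2\lambda\,z\cdot e$ both solve the flow equation, and they agree where $z\cdot e=0$. So the inequality persists on the hemisphere for $t\ge t_0$. Taking $z=e$ and $t\to T$ gives $\lambda\ge0$.
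\end{proof}

The remaining step goes back to Smoczyk \cite{Sm} (see also \cite{AMZ}). For $x\in M_{t_0}$ the function $s-x\cdot z+(1+\alpha)(t-t_0)F$ lies in the kernel of $\LL$. It is non-negative at $t_0$, and hence at later times. Choosing $x=X(z,t_0)$ gives
\[
(1+\alpha)(t-t_0)F(z,t)\ge s(z,t_0)-s(z,t).
\]
Take $t$ close to $T$ and $R(t_0)=NR(t)$. By Lemma \ref{lem:reflect} and \eqref{eq:upper} the right-hand side is at least $(cN-C)R(t)$. Fixing $N$ large, we obtain $F\ge cR^{-\alpha}$.

Together with \eqref{eq:upper} and \eqref{eq:struct} this proves \eqref{eq:bounds}. The regularity estimates, applied to parabolic rescalings of the solution, then bound all derivatives of $s/R$.

Case (i) follows at once. For $\alpha\le2$ the pinching ratio is eventually at most $C^2$, where $C$ depends only on $f$. The pinching theorem applies if in addition $C^2\le1+2/(\alpha-1)$.

For the other cases, let $\KK$ be the set of subsequential $C^\infty$ limits of $s(\cdot,t)/R(t)$ as $t\to T$. This set is compact and non-empty. By the pinching theorem \emph{it suffices to show that $\KK$ contains a sphere}. Taking limits of parabolic rescalings, each element of $\KK$ is the slice $R=1$ of a \emph{limit flow}. By this we mean a solution defined for all $t<0$ with $s/R\in\KK$ at every time, where now $R=(-(1+\alpha)t)^{1/(1+\alpha)}$.

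\section{Surfaces of revolution}\label{sec:rev}

Suppose that $s=s(\theta,t)$, where $\theta\in[0,\pi]$ is the angle between $z$ and the axis $e_3$. Primes denote derivatives in $\theta$. Define
\[
q=s''+s,\qquad p=s+s'\cot\theta,\qquad \zeta=-s'/\sin\theta .
\]
These are smooth functions on $S^2$. The first two are the radii of curvature along the meridians and the parallels, and $\zeta$ is the height at which the normal line meets the axis. We have
\[
p'=(q-p)\cot\theta,\qquad \zeta'=\frac{p-q}{\sin\theta},\qquad X_3=\zeta+p\cos\theta,\qquad X_3'=-q\sin\theta .
\]
Let $a_q=-\partial F/\partial q$ and $a_p=-\partial F/\partial p$. For $y=y(\theta,t)$ we have $\LL(z_1y)=z_1\MM y$, where
\[
\MM y=\partial_ty-a_qy''-(2a_q+a_p)y'\cot\theta .
\]
From $\partial_t\zeta=F'/\sin\theta$, $\partial_tX_3=F'\sin\theta-F\cos\theta$, $F'=-a_qq'-a_pp'$ and $a_qq+a_pp=\alpha F$, one finds
\begin{equation}\label{eq:barrier}
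\MM\zeta=0,\qquad \MM(p\cos\theta)=\MM X_3=\big((\alpha-1)F+2a_qq\big)\cos\theta .
\end{equation}

\emph{Step 1: $\zeta$ is non-decreasing in $\theta$ for every element of $\KK$.}
Otherwise the maximum of $q/p$ over $\KK\times S^2$ equals $1/b$ for some $b<1$. Apply \eqref{eq:G} with $\rho(r_1)=br_1$ to a limit flow on which this maximum is attained. At the maximum point $\partial_tG=0$, and $\nabla_2r_1=0$ by symmetry. Since $\hat F$ is a multiple of $r_1^{-\alpha}$, the coefficient of $(\nabla_1r_1)^2$ is negative. This leaves $0\le-(\alpha-1)(1-b)F$, which is false.

\emph{Step 2: on the original solution, $\zeta(\pi/2,t)$ does not change sign for $t$ close to $T$.}
We use a nodal line argument of the kind introduced by Matano \cite{Ma}. The function $v=s(\theta,t)-s(\pi-\theta,t)$ satisfies a linear parabolic equation on $S^2$ with smooth coefficients. It vanishes at $\theta=\pi/2$, where $v'=-2\zeta$.

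Fix $t_0>0$. If $v(\cdot,t_0)\equiv0$, then $v$ vanishes at later times and there is nothing to prove. Otherwise we use the strong unique continuation theorem of \cite{AV}: a solution which vanishes to infinite order in space at one point vanishes identically at that time. It follows that $v(\cdot,t_0)$ has only finitely many zeros in $[0,\pi/2]$.

Suppose that $\zeta(\pi/2,t_j)$ alternates in sign along times $t_0<t_1<t_2<\cdots$. By the maximum principle on the hemisphere, every component of $\{v\neq0\}$ in $[0,\pi/2]\times[t_0,t_j]$ meets $\{t=t_0\}$. So for $j\ge1$ there is a path in this rectangle from $(\pi/2,t_j)$ to a point $(\theta_j,t_0)$, along which $v$ has the sign of $\zeta(\pi/2,t_j)$ except at the first point. Consecutive paths are disjoint, so $\theta_1>\theta_2>\cdots$. Then $v(\cdot,t_0)$ changes sign infinitely often, a contradiction.

After a reflection we may therefore assume that $\zeta(\pi/2)\ge0$ for every element of $\KK$.

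\emph{Step 3: $\zeta$ vanishes on $\KK$.}
By Step 2 and compactness there is a least $k\ge0$ such that $y=\zeta+kp\cos\theta$ is non-negative on $[0,\pi/2]$ for all elements of $\KK$. Suppose that $k>0$. On each limit flow $\MM y>0$ for $\theta<\pi/2$, by \eqref{eq:barrier}. At a zero of $y$ with $\theta<\pi/2$ we would have $\MM y\le0$. This is also true at the pole, where $y'\cot\theta$ becomes $y''$. So $y>0$ for $\theta<\pi/2$, and by the Hopf lemma $y'(\pi/2)<0$ whenever $y(\pi/2)=0$. Compactness now gives $y\ge\epsilon\cos\theta$ on $[0,\pi/2]$, for some $\epsilon>0$ and all elements of $\KK$. This contradicts the choice of $k$.

Thus $k=0$, and by Step 1 the minimum of $\zeta$ is $\zeta(0)\ge0$. On a limit flow this minimum is non-decreasing in time, and it tends to zero with $R$. Hence $\zeta(0,t)\equiv0$. Now $z_1\zeta$ is a non-negative solution of $\LL(z_1\zeta)=0$ on $\{z_1\ge0\}$, and it vanishes together with its gradient at the boundary point $e_3$. By the strong maximum principle and the Hopf lemma, $\zeta\equiv0$. So $\KK$ consists of spheres, and case (ii) is proved.

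\section{High degrees of homogeneity}\label{sec:high}

In this section $f$ is convex and satisfies \eqref{eq:S}, and $\alpha\ge2$. The constants $c$ and $C$ now depend only on $f$. The symbol $o(\cdot)$ refers to the limit $\alpha\to\infty$, and is uniform in the initial surface. We write $H=\frac12(\kappa_1+\kappa_2)$ and $K=\kappa_1\kappa_2$. Convexity and \eqref{eq:struct} give $f/2\le H\le f$.

First we check \eqref{eq:S} for the power mean with exponent $q\ge1$. Set $\xi=1-(1-x)^q=(1+y)^q-1$. Bernoulli's inequality, applied to $(1-x)^{-q}$ and $(1+y)^{-q}$, gives $q/\xi\le1/x+q-1$ and $1/y\le q/\xi+q-1$. So the left side of \eqref{eq:S} is at most $2q-2$, while the right side is $2/(2^{1/q}-1)\ge2q$.

\subsection*{The size of the limit surfaces}
Let $S$ be the maximum of $s$ over $\KK\times S^2$. A convex $f$ is inverse-concave \cite[Lemma 2]{AMZ}, so the Harnack inequality of \cite[Theorem 5.6]{A2} applies: $t^{\alpha/(1+\alpha)}F(z,t)$ is non-decreasing in $t$. Since $s(z,t)=\int_t^TF\,dt'$, it follows that $F\le(1+\alpha)s$ on $\KK$. From now on let $\Lambda=((1+\alpha)S)^{1/\alpha}\ge1$. By Proposition \ref{prop:Z} and Lemma \ref{lem:reflect}, all elements of $\KK$ satisfy
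\begin{equation}\label{eq:K}
f\le\Lambda,\qquad s\ge m/\Lambda,\qquad r_-\le1,\qquad Fr_1\le Y:=C\alpha^{1/\eta}\Lambda^{\alpha-1}.
\end{equation}

\begin{lemma}\label{lem:size}
$\Lambda=1+o(1)$.
\end{lemma}

\begin{proof}
It is enough to bound $S$ by a power of $\alpha$, and we may assume $S\ge5$. Take a limit flow on which $\max s=S$ when $R=1$. At that time the width in some direction $e_2$ is at most $4$. Hence for some $e_1\perp e_2$ the surface contains a point with $x_1>l:=S/2$. The same is then true at all earlier times.

Project the enclosed bodies to the plane of $e_1$ and $e_2$. The boundary of the projection moves with speed $F$, and its curvature is at least $1/r_1\ge FR^{\alpha-1}/Y$. Its upper part is therefore a concave graph $u(x,t)$ with
\[
\partial_tu=-F\sqrt{1+u_x^2}\ge YR^{1-\alpha}\frac{u_{xx}}{1+u_x^2}\ge YR^{1-\alpha}u_{xx}.
\]
The lower part is treated in the same way. So the thickness $w(x,t)$ of the projection is a positive concave function on $[0,l]$ with $\partial_tw\ge YR^{1-\alpha}w_{xx}$. Integrating by parts, $J=\int_0^lw\sin(\pi x/l)\,dx$ satisfies $J'\ge-(\pi/l)^2YR^{1-\alpha}J$.

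When $R=1$ we have $J\le8l/\pi$. When $R=N:=8\Lambda/m$ we have $w(0)\ge16$ by \eqref{eq:K}, so $J\ge16l/\pi$ by concavity. Since $dt=-R^\alpha dR$, it follows that $\log2\le\frac12(\pi/l)^2YN^2$. Thus
\[
S^2\le C\alpha^{1/\eta}\Lambda^{\alpha+1}\le C\alpha^{1/\eta}\big((1+\alpha)S\big)^{3/2},
\]
which gives the required bound.
\end{proof}

\subsection*{An isoperimetric functional}
The use of isoperimetric quantities to detect a round limit goes back to Gage \cite{Ga}. Let $V$ be the enclosed volume, $A$ the area, and $B=\int H\,d\mu=\int s\,dz$. For any choice of origin,
\begin{equation}\label{eq:mink}
\int s\,d\mu=3V,\qquad \int Hs\,d\mu=A,\qquad \int Ks\,d\mu=B,\qquad \int K\,d\mu=4\pi .
\end{equation}
Let $\Gamma$ be the supremum in \eqref{eq:S}, and fix $\sigma\in(0,m)$ with $\Gamma<2\sigma/(1-\sigma)$. Define
\[
\mathcal E=\tfrac12(1+\sigma)A-\sigma B-V,\qquad \ell=(1+\sigma)H-\sigma K-1 .
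\]
Under a normal variation $v$ the derivative of $\mathcal E$ is $\int\ell v\,d\mu$. The rescaled surfaces of a limit flow move with outward speed $s-F$ in the time variable $-\log R$.

From now on we consider an element of $\KK$ which maximizes $\mathcal E$. The derivative of $\mathcal E$ vanishes there, so by \eqref{eq:mink}
\begin{equation}\label{eq:crit}
\int\big[(s-\sigma)(H-1)-F\ell\big]\,d\mu=0 .
\end{equation}
This identity holds for any choice of origin. We will show that for large $\alpha$ it forces the surface to be a sphere.

At a point $(1-x,1+y)$ of the curve $f=1$ we have $0\le x-y\le\Gamma xy$ and $xy\le1$. Hence at such a point
\[
|H-1|+|K-1|\le Cxy,\qquad \ell=\sigma xy-\tfrac12(1-\sigma)(x-y)\ge c\,xy .
\]
Multiplying the curvatures by a factor $f\le2$ changes $\ell$ by
\[
(f-1)\big[(1+\sigma)H-\sigma(f+1)K\big]=(f-1)\big[1-\sigma-\sigma(f-1)+O(xy)\big].
\]
The expression $xy(c-C|f-1|)$ is negative only if $|f-1|\ge c/C$, so it is bounded below by a multiple of $-(f-1)^2$. Therefore
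\begin{equation}\label{eq:ell}
\ell\ge(1-\sigma)(f-1)-C(f-1)^2\qquad\text{whenever }f\le2 .
\end{equation}

\subsection*{The maximizer is close to a sphere}
We have $f\le\Lambda=1+o(1)$, and $F(1-f)\le1/\alpha$. So \eqref{eq:ell} gives $F\ell\ge-C/\alpha$ for large $\alpha$. Since $A\le3\Lambda V$ by \eqref{eq:mink}, the identity \eqref{eq:crit} implies
\[
\int(s-\sigma)(\Lambda-H)\,d\mu\le3(\Lambda-1)V+CA/\alpha=o(V).
\]
By \eqref{eq:K} and the choice of $\sigma$, both $s$ and $1$ are at most $C(s-\sigma)$. Hence $3\Lambda V-A=o(V)$ and $\Lambda A-B=o(V)$, so the ratios of $3V$, $A$ and $B$ tend to one. Next, $K\le\Lambda^2$ gives
\[
0\le\int(s-\sigma)(\Lambda^2-K)\,d\mu=3\Lambda^2V-B-\sigma(\Lambda^2A-4\pi),
\]
so that $A\le4\pi+o(A)$. The isoperimetric inequality $A^3\ge36\pi V^2$ gives $A\ge4\pi-o(1)$.

Thus $3V$, $A$ and $B$ all tend to $4\pi$. The bound on $B$ controls the diameter. By the Blaschke selection theorem and the equality case of the isoperimetric inequality, the surface lies within Hausdorff distance $o(1)$ of a unit sphere. Move the origin to its Steiner point. Then $u=s-1$ is orthogonal to the linear functions on $S^2$, and $\max|u|=o(1)$.

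\subsection*{The maximizer is a sphere}
We need a stability estimate which requires no positive lower bound on the curvature.

\begin{lemma}\label{lem:stab}
Suppose that a strictly convex surface has $H\le2$, and that $u=s-1$ is orthogonal to the linear functions and satisfies $|u|\le\frac12$. Then $\int u^2H\,d\mu\le C\int(H-1)^2d\mu$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Write $P^2=\int u^2H\,d\mu$, $Q^2=\int(H-1)^2d\mu$ and $I=\int(H^2-K)\,d\mu$. Both $P$ and $Q$ are bounded, since $A\le9\pi$. By \eqref{eq:mink},
\[
\tfrac12I\le\int(H^2-K)s\,d\mu=\int\big[(H-1)^2s+(H-1)u\big]\,d\mu .
\]
Where $H\le\frac12$ we have $|u|\le|H-1|$, and elsewhere $u^2\le2u^2H$. So $I\le C(Q^2+PQ)\le CQ$. Furthermore
\[
\int u\,dz=B-4\pi=I+\int H(1-H)\,d\mu,\qquad
\int\big(\tfrac12|\nabla u|^2-u^2\big)dz=2B-A-4\pi=I-Q^2 .
\]
The first identity shows that the mean value $\bar u$ satisfies $|\bar u|\le CQ$. Since $\int|\nabla u|^2dz\ge6\int(u-\bar u)^2dz$, the second gives $\int(u^2+|\nabla u|^2)\,dz\le C(Q^2+PQ)$. Finally $H\,d\mu=(1+u+\frac12\Delta u)\,dz$, so
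\[
P^2=\int\big(u^2(1+u)-u|\nabla u|^2\big)dz\le C(Q^2+PQ).
\]
Hence $P\le CQ$.
\end{proof}

Let $D=(f-1)(F-1)\ge(f-1)^2$ and $\delta=\frac12(1-\sigma)$. We have $1-F\ge\alpha F(1-f)$ for $f\le1$, and $F-1\ge\alpha(f-1)$ for $f\ge1$. It follows that $F(f-1)^2\le(\Lambda-1+1/\alpha)D$. For large $\alpha$, \eqref{eq:ell} therefore gives $F\ell\ge(1-\sigma)(f-1)+\delta D$. We may also assume $|u|\le\delta/4$, so that $s-\sigma\ge\delta$. Then \eqref{eq:crit} implies
\[
\delta\int(D+f-H)\,d\mu\le\int u(f-1)\,d\mu .
\]

Where $|F-1|\ge2|u|/\delta$, the last integrand is at most $\delta D/2$. Elsewhere $|F-1|\le\frac12$, so $H\ge\frac14$ and $|f-1|\le2|F-1|/\alpha\le4|u|/(\delta\alpha)$. There the integrand is at most $Cu^2H/\alpha$. Since $(H-1)^2\le2D+4(f-H)$, we conclude that
\[
\int(H-1)^2d\mu\le\frac C\alpha\int u^2H\,d\mu .
\]
By Lemma \ref{lem:stab}, $u\equiv0$ once $\alpha$ exceeds a constant depending only on $f$. So $\KK$ contains a sphere. This proves case (iii) and completes the proof of Theorem \ref{thm:main}.

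\section{Remarks on higher dimensions}\label{sec:dim}

For convex speeds a different quantity gives an explicit range in case (i), and it does so in every dimension. Let $f$ be a smooth, symmetric, convex function on the positive cone of $\RR^n$, homogeneous of degree one, with $f(1,\dots,1)=1$ and derivatives $\dot f^i>0$. Condition \eqref{eq:N} is not needed. For $\kappa_1\le\dots\le\kappa_n$, convexity and symmetry give
\[
\sum_i\kappa_i\le nf,\qquad \dot f^1\le\dots\le\dot f^n,\qquad \sum_i\dot f^i\le1 .
\]
In particular $\dot f^1\le1/n$, and $\sum\dot f^i\kappa_i^2\ge f^2$ by the Cauchy--Schwarz inequality. Assume that $\alpha>1$ and
\begin{equation}\label{eq:range}
n(\alpha-1)(2\alpha-1)\le2\alpha^2 .
\end{equation}
This holds for $\alpha\le1+2/n$. For $n=2$ it means $\alpha\le(3+\sqrt5)/2$.

We show that the maximum of $F(1/\kappa_1-1/f)$ does not increase. Let $\gamma=1-1/\alpha$, and for $k>0$ put $u=(1+kF^{-\gamma})^{-1}$ and $\psi(F)=uf$. The claim is that the inequality $\kappa_1\ge\psi(F)$ is preserved. With $v=1-\gamma u\in(1/\alpha,1)$ we have
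\[
F\psi'=uvf,\qquad F^2\psi''=-\gamma u^2(2v-1/\alpha)f .
\]

Start from a strict inequality, replace $k$ by $k+\epsilon t$, and suppose that equality is reached for a first time. We work on the hypersurface, with its induced connection and second fundamental form $h$, in a principal frame. By \cite[Lemma 5]{BCD}, at the contact point $\nabla_ih_{pq}=\delta_{pq}\nabla_i\psi$ whenever $\kappa_p=\kappa_q=\kappa_1$, and
\[
\nabla_i\nabla_i\psi\le\nabla_i\nabla_ih_{11}-2\sum_{\kappa_p>\kappa_1}\frac{(\nabla_ih_{1p})^2}{\kappa_p-\kappa_1}.
\]
By the Codazzi identity $\nabla_1h_{1p}=\psi'\nabla_pF$, and this vanishes if $p>1$ and $\kappa_p=\kappa_1$. The evolution equations for $h$ and $F$ (see \cite[Section 4]{AM}) now give
\[
\begin{split}
0&>\ddot F(\nabla_1h,\nabla_1h)+2\dot F^1\sum_{\kappa_p>\kappa_1}\frac{(\nabla_1h_{1p})^2}{\kappa_p-\kappa_1}+\psi''\sum_i\dot F^i(\nabla_iF)^2\\
&\quad+(\psi-F\psi')\sum_i\dot F^i\kappa_i^2-(\alpha-1)F\psi^2 .
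\end{split}
\]
The second line is non-negative, because $\psi-F\psi'=\gamma u^2f$ and $\sum\dot F^i\kappa_i^2\ge\alpha Ff$. By the convexity of $f$,
\[
\ddot F(\nabla_1h,\nabla_1h)\ge\frac\gamma F(\nabla_1F)^2+2\sum_{\kappa_p>\kappa_1}\frac{\dot F^p-\dot F^1}{\kappa_p-\kappa_1}(\nabla_1h_{1p})^2 .
\]
Therefore
\[
0>\Big(\frac\gamma F+\psi''\dot F^1\Big)(\nabla_1F)^2+\sum_{\kappa_p>\kappa_1}\dot F^p\Big(\psi''+\frac{2(\psi')^2}{\kappa_p-\kappa_1}\Big)(\nabla_pF)^2 .
\]

Since $\dot F^1\le\alpha F/(nf)$, the first coefficient is non-negative if $u^2+2(\alpha-1)u^2(1-u)\le n$. This is true because $\alpha<3$ and $u^2(1-u)\le\frac4{27}$. Since $\kappa_p-\kappa_1\le nf(1-u)$ and $\gamma(1-u)=v-1/\alpha$, the other coefficients are non-negative if
\[
n\Big(1-\frac1{\alpha v}\Big)\Big(2-\frac1{\alpha v}\Big)\le2 .
\]
The left side increases with $v$, and for $v=1$ the inequality is \eqref{eq:range}. This is a contradiction, and letting $\epsilon\to0$ proves the claim.

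Thus $\kappa_1\ge f/(1+kf^{1-\alpha})$ for some $k$, while $\kappa_n\le nf-(n-1)\kappa_1$. As $\min f$ is non-decreasing, the pinching ratio stays bounded, and hence so does $L/r_-$ by \cite[Theorem 5.1 and Lemma 5.4]{A1}. The upper and lower speed bounds of Section \ref{sec:reg} and Lemma \ref{lem:reflect} hold in any dimension, with $1/n$ in place of $m$. Since $F$ is convex, Krylov's estimate \cite{Kr} replaces that of \cite{A4}. The hypersurfaces therefore contract to a point with $f\ge c/R$, and so their pinching ratio tends to $1$. By the main theorem of Andrews and McCoy \cite{AM}, a hypersurface with pinching ratio close enough to $1$, depending only on the speed, contracts to a round point. We have shown:

\begin{theorem}\label{thm:dim}
Let $n\ge2$, let $f$ be convex as above, and let $\alpha>1$ satisfy \eqref{eq:range}. Under the flow with speed $f^\alpha$, every smooth, strictly convex closed hypersurface in $\RR^{n+1}$ contracts to a point $\bar x$ in finite time, and $(M_t-\bar x)/R(t)$ converges in $C^\infty$ to the unit sphere.
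\end{theorem}

\end{document}
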